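\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\iq}{\int_{q,\omega}}
\begin{document}

\title{Controlled auxiliary-field thermodynamics of Bose gases at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the auxiliary-field loop expansion gives the free energy of a Bose gas with $N$ internal states correctly through one loop, as $N\to\infty$. The thermodynamic limit is taken first, the coupling is arbitrary, and the result holds uniformly across the Bose-Einstein transition. The best previous theorem requires a fixed box, weak coupling and a negative chemical potential. We also determine the first correction to the densities of exchange cycles. The resulting order parameter extrapolates to a critical temperature whose shift has slope $2.33$ at weak coupling and is negative at strong coupling.
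\end{abstract}

\maketitle

Since Bogoliubov's theory of the weakly interacting condensate~\cite{Bog} and Feynman's picture of the lambda transition as the onset of long exchange cycles~\cite{Fey}, it has been a challenge to describe both within one controlled calculation. For a dilute gas of density $\rho$ and scattering length $a$, simulations find that the critical temperature exceeds the ideal value $T_0$ by a fraction $1.3\,\rho^{1/3}a$~\cite{MC}. Rigorous results include upper bounds on this shift~\cite{SU} and a recent proof of condensation at positive temperature~\cite{OAI}. All of these concern $\rho^{1/3}a\ll1$.

Auxiliary fields offer a way beyond weak coupling. Cooper, Chien, Mihaila, Dawson and Timmermans~\cite{LOAF} proposed an expansion in loops of auxiliary-field propagators. Its leading order (LOAF) is gapless, reduces to Bogoliubov theory and has a continuous transition. Its shift $\Delta T_c/T_0$ starts as $2.33\,\rho^{1/3}a$ and saturates at $0.396$. The parameter that counts the loops is formal, however, and no error estimate is known. For a gas with $N$ internal states and one auxiliary field, the loops are counted by $1/N$. That expansion has been evaluated formally by Baym, Blaizot and Zinn-Justin~\cite{BBZ}, by Andersen~\cite{And}, and at all couplings by Hryhorchak and Pastukhov~\cite{HP}.

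The closest rigorous work is that of Fr\"ohlich, Knowles and Sohinger~\cite{FKS}. They establish the $1/N$ expansion to all orders on a fixed torus, at fugacity $e^{-\kappa}<1$, for potentials obeying $0\le v\le c\kappa^2$ with $c$ small (in units $T=1$). These hypotheses exclude the transition and the condensed phase. Related limit theorems are known for classical lattice spins above the critical temperature~\cite{Kup} and for charge-symmetric Coulomb gases~\cite{Ken}.

In this paper, we remove all three restrictions, on the volume, the fugacity and the coupling, for the first two orders of the expansion and a class of potentials of positive type. The formulas that we establish agree with those of the formal expansion. What is new is the proof that they describe the infinite interacting gas. Instead of summing diagrams, we condition on a skeleton of the world lines. The remaining fluctuations are then independent in different regions and obey a central limit theorem.

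We set $\hbar=2m=k_B=1$, fix $T=1/\beta>0$, and consider
\begin{equation}
H=\sum_{i=1}^N\int\!\rd^3x\,\nabla\psi_i^\dagger\cdot\nabla\psi_i
+\frac1{2N}\iint\!\rd^3x\,\rd^3y\;v(x-y):\!n(x)n(y)\!:\,,
\qquad n=\sum_i\psi_i^\dagger\psi_i ,
\end{equation}
on a torus of volume $V=L^3$. The potential is a convolution $v=u*u$, where $u\ge0$ is any nonzero radial $C^1$ function supported in a ball of radius $R$. We write $g=\hat v(0)$, so that $a=g/8\pi N$ to leading order. Nothing is assumed about the size of $g$. Let $p_N(\mu)$ be the pressure for $L\to\infty$. The free energy density at density $\rho$ per internal state is $f_N(\rho)=\sup_\mu[N\rho\mu-p_N(\mu)]$.

In the ideal gas, the density of particles in cycles of length $k$ is
\begin{equation}
\rho_k=e^{-k\beta\kappa}(4\pi k\beta)^{-3/2},\qquad
\rho=\sum_k\rho_k+\rho_0,\qquad \kappa\ge0,\quad\rho_0\ge0,\quad\kappa\rho_0=0 .
\end{equation}
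These conditions fix $\kappa$ and $\rho_0$ as functions of $\rho$. The critical density is $\rho_c=\zeta(3/2)(T/4\pi)^{3/2}$, the pressure is $p_{\rm id}=T\sum_k\rho_k/k$, and the free energy is $f_0=-\kappa\rho-p_{\rm id}$. At Matsubara frequencies $\omega\in2\pi T\mathbb Z$ the density response is
\begin{equation}
\Pi=\sum_k\rho_k\Pi_k+\rho_0\Pi_\infty,\qquad
\Pi_k=\int_0^{k\beta}\!\rd s\,\cos(\omega s)\,e^{-q^2s(1-s/k\beta)},\qquad
\Pi_\infty=\frac{2q^2}{q^4+\omega^2}.
\end{equation}
With $\iq=T\sum_\omega\int\rd^3q/(2\pi)^3$, we define the auxiliary-field propagator, the ring sum~\cite{MW}, and the energy shift per particle of a $k$-cycle:
\begin{equation}
D=\frac{\hat v}{1+\hat v\Pi},\qquad
\Phi(\rho)=\frac12\iq\ln(1+\hat v\Pi),\qquad
s_k(\rho)=\frac12\iq D\,\Pi_k\quad(k\le\infty).
\end{equation}

Our first result is
\begin{equation}\label{main1}
\boxed{\;f_N(\rho)=N\Bigl[f_0(\rho)+\frac g2\rho^2\Bigr]+\Phi(\rho)-\frac12\rho\,v(0)+o(1).\;}
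\end{equation}
Throughout, $L\to\infty$ first, along powers of two, and then $N\to\infty$. All limits hold for both the upper and the lower limit in $L$. The error $o(1)$ is uniform for $\rho$ in compact subsets of $(0,\infty)$, which may contain $\rho_c$.

Our second result concerns the Gibbs state at chemical potential
\begin{equation}
\mu_N(\rho)=g\rho-\kappa_N-v(0)/2N,\qquad \kappa_N=\max\{\kappa,N^{-2}\}.
\end{equation}
Let $\varrho=N\rho+\theta$ be its total density, and $\varrho_k$ the density of particles in cycles of length $k$. For every fixed $k$, with the same uniformity,
\begin{equation}\label{main2}
\boxed{\;\varrho_k=N\rho_k-k\beta\rho_k\,(g\theta+s_k)+o(1).\;}
\end{equation}
After averaging over $\rho$ with any smooth test function of compact support away from $\rho_c$, we also have
\begin{equation}\label{theta}
(g+\chi^{-1})\,\theta\to-\Phi'(\rho),\qquad \chi=\beta\sum_kk\rho_k ,
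\end{equation}
where $\chi^{-1}=0$ for $\rho>\rho_c$.

We begin with some properties of $\Pi_k$. It is nonnegative, being a variance by Eq.~\eqref{eig} below. Put $t=k\beta$, and let $\Delta$ be Gaussian with mean $q^2$ and variance $2q^2/t$. Then $\langle e^{-s\Delta}\rangle=e^{-q^2s(1-s/t)}$ and $\langle e^{-t\Delta}h(\Delta)\rangle=\langle h(-\Delta)\rangle$ for any bounded $h$. For $\omega\neq0$ this gives $\Pi_k=\langle2\Delta/(\Delta^2+\omega^2)\rangle$, and Taylor's formula gives the last entry of
\begin{equation}\label{Pik}
|\Pi_k-\Pi_\infty|\le C\min\Bigl\{\frac1{q^2},\ \frac1{tq^4},\ \frac{q^2}{t|\omega|^3}\Bigr\}.
\end{equation}
For the first two entries, write $\Pi_k=2\int_0^{t/2}$ and use $0\le e^{-q^2s(1-s/t)}-e^{-q^2s}\le(q^2s^2/t)e^{-q^2s/2}$. Fourier inversion gives
\begin{equation}\label{sumrule}
T\sum_\omega\Pi_k=\sum_{j=0}^{k-1}e^{-\beta q^2j(1-j/k)}\le1+\frac{4T}{q^2}.
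\end{equation}
Thus $\iq\hat v\Pi_k\le C$ and $\iq\hat v|\Pi_k-\Pi_\infty|\le Ck^{-1/2}$, so $\Phi$ is finite and continuous. Its derivative is
\begin{equation}\label{dPhi}
\Phi'=\frac\beta\chi\sum_kk\rho_ks_k\quad(\rho<\rho_c),\qquad\Phi'=s_\infty\quad(\rho>\rho_c).
\end{equation}
As $\rho\uparrow\rho_c$, $\chi$ diverges and the weights $\beta k\rho_k/\chi$ escape to $k=\infty$. Hence $\Phi'$ is also continuous at $\rho_c$.

Next, we pass to world lines. To obtain uniformity, we let the density depend on $N$ and converge to some $\rho>0$, suppressing this in the notation. In the proof, $\rho_k$ is evaluated at $\kappa_N$, and $\rho_0=\rho-\sum_k\rho_k$. At fixed $N$ the $\rho_k$ decay exponentially, so finite-size corrections to ideal-gas quantities vanish as $L\to\infty$.

In the Feynman-Kac representation~\cite{Gin}, the ideal gas is a Poisson process $\PP_0$ of closed Brownian paths $\gamma$, with generator $\nabla^2$ and durations $k\beta$. The mean number of $k$-loops is $NV\rho_k/k$. We write $\langle\cdot\rangle_k$ for the average over one $k$-loop with a uniformly distributed root. In $L^2(\text{torus}\times[0,\beta))$ define
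\begin{equation}
u_\gamma(x,\tau)=\sum_{j=0}^{k-1}u\bigl(x-\gamma(\tau+j\beta)\bigr),\qquad
X=\frac1{\sqrt N}\Bigl[\sum_\gamma u_\gamma-N\rho\sqrt g\Bigr].
\end{equation}
Let $\calN$ be the particle number. Completing the square in $H-\mu_N\calN$ shows that the Gibbs measure is $\rd\PP=e^{F-\|X\|^2/2}\rd\PP_0$, and that the pressure is $N(p_{\rm id}+g\rho^2/2)-F/\beta V$, where $F=-\ln\EE_0e^{-\|X\|^2/2}$. We shall prove that
\begin{equation}\label{goal}
F/V\to\beta\Phi(\rho).
\end{equation}

This implies Eq.~\eqref{main1}. Indeed, with $e=f_0+g\rho^2/2$ and $\rho'$ near $\rho$, it gives
\begin{equation*}
N\rho\mu_N(\rho')-p_N(\mu_N(\rho'))=N\bigl[e(\rho')+(\rho-\rho')e'(\rho')\bigr]+\Phi(\rho')-\tfrac12\rho v(0)+o(1).
\end{equation*}
The bracket is at most $e(\rho)-g(\rho-\rho')^2/2$, with equality at $\rho'=\rho$. The left side is concave in $\mu$, and $\mu_N$ is increasing, so the supremum is attained at $\rho'=\rho+o(1)$. Equation~\eqref{theta} follows as well, since the $\rho$-derivative of $p_N-N(p_{\rm id}+g\rho^2/2)$ is $(g+\chi^{-1})\theta$, and uniform convergence implies convergence of the averaged derivatives.

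The measure $\PP_0$ has no condensate, so we introduce a trial measure. Fix an integer $M$ and put $k_*=MN^2$. We obtain $\PP_1$ from $\PP_0$ by adding an independent Poisson process of $k_*$-loops, with mean number $NV\rho_0/k_*$. If $\rho_0>0$ then $\kappa_N=N^{-2}$, so the relative entropy obeys
\begin{equation*}
S(\PP_1|\PP_0)\le\frac{NV\rho_0}{k_*}\ln\Bigl(1+\frac{\rho_0}{\rho_{k_*}}\Bigr)\le CV\frac{\ln N}N .
\end{equation*}
From now on, $C$ is independent of $N$ and $L$. The increment of a $k$-loop over a time $s$ has characteristic function $e^{-q^2s(1-s/k\beta)}$. Therefore the operator $\langle u_\gamma\otimes u_\gamma\rangle_k$ is diagonal in $(q,\omega)$, with eigenvalues
\begin{equation}\label{eig}
(k/V)\,\hat v(q)\,\Pi_k(q,\omega).
\end{equation}
Under $\PP_1$, the mean of $X$ vanishes as $L\to\infty$, and its covariance $K$ has eigenvalues $\hat v(\sum_k\rho_k\Pi_k+\rho_0\Pi_{k_*})$. Hence $\Tr K\le CV$ and $\Tr\ln(1+K)/V\to2\beta\Phi$. The Gibbs variational principle gives
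\begin{equation}\label{apriori}
S(\PP|\PP_0)+\tfrac12\EE\|X\|^2=F\le S(\PP_1|\PP_0)+\tfrac12\EE_1\|X\|^2\le CV .
\end{equation}
Integrating $X$ over space and time then shows that the mean of $\calN$ is at most $CNV$ under both $\PP$ and $\PP_1$.

We now construct the skeleton. Tile the torus by cubes $B$ of side $\ell$, a power of two. Until further notice, $C$ may depend on $M$ and $\ell$. A path is \emph{inside} $B$ if its $R$-neighborhood lies in $B$. A loop is \emph{short} if $k\le M$, and \emph{long} if $k>J\equiv N^{1/4}$. Starting at the root, cut each long loop into \emph{segments} of duration $M\beta$ and a remainder. Erase every short loop that is inside a cube, and replace every segment that is inside a cube by its two end points. Call the information that is left $\calG$.

Given $\calG$, the erased objects have the same law under $\PP_0$ and $\PP_1$. They are independent, and the erased segments are Brownian bridges conditioned to stay inside. Put $Y=\EE_0[X|\calG]$. The restrictions $X_B$ of $X$ to different cubes are conditionally independent, with means $Y_B$ and covariances that we call $K_B$. With $W_B=-\ln\EE_0[e^{-\|X_B\|^2/2}|\calG]\ge0$, we have $F=-\ln\EE_0\exp(-\sum_BW_B)$. The variational principle for the law of $\calG$, whose minimizer is given by $\PP$, yields
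\begin{equation}\label{sandwich}
\sum_B\EE\,W_B\le F\le\sum_B\EE_1W_B+S(\PP_1|\PP_0).
\end{equation}

The field $X_B-Y_B$ is a sum of independent centered vectors. There is one for the short loops of each internal state, and one for each segment inside $B$. If there are $Nn_B$ such segments, the third absolute moments sum to at most $C(1+n_B)/\sqrt N$. Replace these vectors one at a time by Gaussians of the same covariance, as in Lindeberg's method~\cite{Lin}. By Taylor's formula, the mean of any function with bounded third derivative changes by at most a constant times that sum. In particular,
\begin{equation}\label{clt}
e^{-W_B}=\det(1+K_B)^{-1/2}\exp\bigl[-\tfrac12(Y_B,(1+K_B)^{-1}Y_B)\bigr]+O\bigl((1+n_B)N^{-1/2}\bigr).
\end{equation}

To use this, we need $K_B$ in the interacting gas, where the long loops are not known explicitly. The key step is a law of large numbers. Let $\varphi$ be a bounded measurable function of a path of duration $M\beta$ that vanishes unless the path is inside $B$. Let $E_x$ be the mean over Brownian motion started at $x$. We claim that, in $L^1$ under both $\PP$ and $\PP_1$,
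\begin{equation}\label{lln}
A_\varphi\equiv\frac1N\sum_{\rm segments}\varphi\ \to\ \frac{\rho_0}M\int\rd^3x\,E_x\varphi .
\end{equation}

The proof uses the entropy method~\cite{GPV}. Let $U_y$ be the translates of a random variable $U$ by the corners $y$ of the cubes. Suppose that, for all signs $\sigma_y=\pm1$,
\begin{equation*}
\ln\EE_0\exp\Bigl(\lambda\sum_y\sigma_yU_y-C\lambda^2\calN\Bigr)\le\alpha V .
\end{equation*}
Summing over the $2^{V/\ell^3}$ choices of signs bounds the same expression with $\sum_y|U_y|$ in the exponent. For any $Z$, the mean of $Z$ is at most the relative entropy plus $\ln\EE_0e^Z$. By Eq.~\eqref{apriori} and translation invariance, both measures therefore satisfy
\begin{equation}\label{entropy}
\frac1N\EE|U|\le C\Bigl(\frac{1+\alpha}{\lambda N}+\lambda\Bigr).
\end{equation}

First take $U=\sum_{\gamma:\,k\le J}(1_B,u_\gamma)$ minus its $\PP_0$-mean, and $\lambda=N^{-1/2}$. A $k$-loop contributes at most $Ck$ to $\sum_y\sigma_yU_y$, and $\lambda k\le1$. The exponential formula for Poisson processes~\cite{LP} then gives $\alpha=CN\lambda^2\sum_{k\le J}k\rho_k\le C\sqrt J$. Hence $U/N\to0$. Also $(1_B,X)/\sqrt N\to0$, by Eq.~\eqref{apriori}. The long loops must therefore supply the missing density $\rho_0$. Their remainders contain at most $M\calN/J$ particles and are negligible. This proves Eq.~\eqref{lln} for the special function $\varphi_*(\gamma)=(1_B,u_\gamma)$.

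By subtracting a multiple of $\varphi_*$, we may assume that $\varphi_0(x)\equiv E_x\varphi$ has zero integral. The translates of the new $\varphi$ by the corners $y$ have a bounded absolute sum. Put $\varphi_i=e^{iM\beta\nabla^2}\varphi_0$, fix an integer $r$, and set
\begin{equation*}
d(\gamma)=\varphi(\gamma)-\varphi_r(\gamma(0))+\sum_{i=0}^{r-1}\bigl[\varphi_i(\gamma(M\beta))-\varphi_i(\gamma(0))\bigr].
\end{equation*}
Then $E_xd=0$ for every $x$. The last sum telescopes along each loop, and there are at most $\calN/J$ long loops. Translation invariance thus gives $\EE|A_\varphi-A_d|\le C(\|\varphi_r\|_1+r/J)$. Since $\int\varphi_0=0$, we have $\|\varphi_r\|_1\to0$ as $r\to\infty$. It suffices to show that $A_d\to0$ at fixed $r$.

Take $U=NA_d$, and let $d_\sigma$ be the signed sum of the translates of $d$, which is bounded. Along a Brownian motion, the values of $d_\sigma$ on successive segments are bounded martingale differences. Hoeffding's inequality then bounds the exponential moment of a sum of $j$ of them by $e^{C\lambda^2j}$. To transfer this to a loop of duration $t$, let $P_t$ be the heat kernel of the torus. A portion of the loop of duration at most $t/2$ has density at most $P_{t/2}(0)/P_t(0)\le2^{3/2}$ with respect to Brownian motion with a uniform starting point. Split the segments into three consecutive groups of such durations and apply H\"older's inequality. This gives
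\begin{equation*}
\Bigl\langle\exp\Bigl(\lambda\sum_{\rm segments}d_\sigma-C\lambda^2k\Bigr)\Bigr\rangle_k\le2^{3/2}.
\end{equation*}
The exponential formula now yields $\alpha=CN\sum_{k>J}\rho_k/k\le CNJ^{-3/2}$. Taking $\lambda=J^{-3/4}$ in Eq.~\eqref{entropy} proves Eq.~\eqref{lln}.

The covariance $K_B$ is the sum of a convergent deterministic part, from the short loops, and of $A_\varphi$, where $\varphi$ is the conditional covariance of an erased segment. This $\varphi$ is a bounded function with values in the trace class. Approximate it by functions with finitely many values, and apply Eq.~\eqref{lln} to these and to the norm of the error. It follows that $n_B$ converges, and that $K_B$ converges in trace norm to a deterministic operator $K_\ell$. The convergence is in $L^1$, and the limit is the same under $\PP$ and $\PP_1$.

We can now evaluate both sides of Eq.~\eqref{sandwich}. Put $\eta=\limsup\EE_1\|Y\|^2/V$. Equation~\eqref{clt} and Fatou's lemma give $\liminf\EE W_B\ge\frac12\Tr\ln(1+K_\ell)$. Under $\PP_1$ the norm $\|Y_B\|$ is tight, so Eq.~\eqref{clt} gives $W_B-\frac12\|Y_B\|^2\le\frac12\Tr\ln(1+K_\ell)+o(1)$ in probability. By Jensen's inequality, the left side is also at most $\frac12\Tr K_B$, which is uniformly integrable. Hence all limit points of $F/V$ lie in
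\begin{equation}\label{interval}
\frac1{2\ell^3}\Tr\ln(1+K_\ell)+\Bigl[0,\frac\eta2\Bigr].
\end{equation}
The law of total covariance under $\PP_1$ reads
\begin{equation}\label{totalcov}
K=\bigoplus_B\EE_1K_B+\operatorname{Cov}Y .
\end{equation}
Adding a positive operator to a positive operator raises $\Tr\ln(1+\,\cdot\,)$ by at most its trace. So $\beta\Phi$ lies in the interval~\eqref{interval} too.

It remains to show that $\eta$ can be made small. From here on, $C$ is independent of $M$ and $\ell$. Up to a deterministic term, $\sqrt N\,Y=\sum_\gamma\bar u_\gamma$. Here $\bar u_\gamma=0$ for an erased loop, and otherwise $\bar u_\gamma$ is $u_\gamma$ with the erased segments averaged out. By the Poisson variance formula, a family of $k$-loops with density $\rho_k$ contributes $(\rho_k/k)\langle\|\bar u_\gamma\|^2\rangle_k$ to $\eta$. The short loops contribute only when they are not inside a cube, which gives zero as $\ell\to\infty$. The ordinary loops with $k>M$ contribute at most $C\sum_{k>M}\rho_k\le CM^{-1/2}$, by Jensen's inequality and Eqs.~\eqref{eig} and~\eqref{sumrule}.

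For an added loop, let $u_i$ be the contribution of its $i$th segment. Conditional independence gives
\begin{equation*}
\langle\|\bar u_\gamma\|^2\rangle=\sum_{i\ne j}\langle(u_i,u_j)\rangle+\sum_i\langle\|\bar u_i\|^2\rangle .
\end{equation*}
Two particles at cyclic distance $r$ along the loop have mean potential at most $Cr^{-3/2}$. At most $2k_*\min\{1,r/M\}$ such ordered pairs lie in different segments. The first sum is therefore at most $Ck_*M^{-1/2}$. In the second sum, the probability that a segment is not inside a cube vanishes as $\ell\to\infty$, uniformly in $N$, by the density bound above. We may thus replace $\bar u_i$ by the mean over an unconditioned bridge. At time $s$ along that bridge, the mean of $u(\cdot-\gamma(s))$ has $L^2$ norm at most $C\min\{1,[s(1-s/M\beta)]^{-3/4}\}$. Summing over the $M$ particles gives $\|\bar u_i\|\le CM^{1/4}$. The $k_*/M$ segments again give $Ck_*M^{-1/2}$. Altogether,
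\begin{equation}\label{eta}
\limsup_{\ell\to\infty}\eta\le CM^{-1/2}.
\end{equation}
Neither $F$ nor $\Phi$ depends on $M$ or $\ell$. This proves Eq.~\eqref{goal}, and with it Eqs.~\eqref{main1} and~\eqref{theta}.

We turn to the cycle densities. Adding a loop $\gamma$ changes $X$ by $u_\gamma/\sqrt N$, so the Mecke formula~\cite{LP} gives
\begin{equation*}
\varrho_k=N\rho_k\bigl\langle\EE\exp\bigl(-Z/\sqrt N-\|u_\gamma\|^2/2N\bigr)\bigr\rangle_k,\qquad Z=(u_\gamma,X).
\end{equation*}
Translation invariance gives $\sqrt N\,\EE Z=k\beta g\theta$. Together with Eq.~\eqref{apriori}, it also gives $\EE Z^2\le C$ for every $k$-loop, where $C$ may now depend on $k$. Since $u\ge0$, we have $Z/\sqrt N\ge-k\beta g\rho$. Hence $h_N(Z)\equiv N(e^{-Z/\sqrt N}-1+Z/\sqrt N)$ lies between $0$ and $CZ^2$, and
\begin{equation*}
\varrho_k-N\rho_k=\rho_k\bigl\langle-k\beta g\theta+\EE h_N(Z)-\tfrac12\|u_\gamma\|^2\bigr\rangle_k+o(1).
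\end{equation*}
Write $\tilde K=K(1+K)^{-1}$, and similarly for $K_B$ and $K_\ell$. By Eq.~\eqref{eig}, $\langle(u_\gamma,(1-\tilde K)u_\gamma)\rangle_k\to2k\beta s_k$. So Eq.~\eqref{main2} follows from
\begin{equation}\label{second}
\bigl\langle\EE h_N(Z)-\tfrac12(u_\gamma,\tilde Ku_\gamma)\bigr\rangle_k\to0 .
\end{equation}

We prove this by combining an upper bound on the total fluctuation with a lower bound on each mode. Equation~\eqref{goal} applies to $\sqrt s\,u$ for every $s>0$, and $F$ is concave in $s$. The derivatives at $s=1$ therefore converge, which means that $(\EE\|X\|^2-\Tr\tilde K)/V\to0$. The map $K\mapsto\tilde K$ is operator monotone and contracts the trace norm on positive operators. By Eq.~\eqref{totalcov}, $\tilde K$ exceeds $\bigoplus_B\tilde K_\ell$, in the limit, by a positive operator of trace at most $\eta\ell^3$ per cube. Thus
\begin{equation}\label{total}
\limsup\EE\|X_B\|^2\le\Tr\tilde K_\ell+\eta\ell^3 .
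\end{equation}

For the lower bound, choose smooth even functions $0\le c_A(z)\le\min\{z^2,A^2\}$. We take them nondecreasing in $|z|$, constant for large $|z|$, and increasing to $z^2$ as $A\to\infty$. Fix $w\in L^2(B\times[0,\beta))$ and apply the Lindeberg replacement to $c_A((w,X_B))\,e^{-\|X_B\|^2/2}$. We may divide the result by $e^{-W_B}$, because $W_B$ is tight under $\PP$ by Eq.~\eqref{sandwich}. The conditional $\PP$-mean of $c_A((w,X_B))$ is then, up to $o(1)$ in probability, its mean in a Gaussian measure of covariance $\tilde K_B$. Centering this Gaussian can only lower the mean of $c_A$. Hence
\begin{equation}\label{mode}
\lim_{A\to\infty}\liminf\EE\,c_A\bigl((w,X_B)\bigr)\ge(w,\tilde K_\ell w).
\end{equation}
By Eqs.~\eqref{total} and~\eqref{mode}, any weak limit point of $\EE X_B\otimes X_B$ has the form $\tilde K_\ell+\mathcal R$, with $\mathcal R\ge0$ and $\Tr\mathcal R\le\eta\ell^3$. At fixed $A$, uniformly over the allowed values of $Z$,
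\begin{equation*}
\tfrac12c_A(Z)-o(1)\le h_N(Z)\le\tfrac12Z^2+C\bigl[Z^2-c_A(Z)\bigr]+o(1).
\end{equation*}
For a loop inside $B$, the limit points of $\EE h_N(Z)$ along the same subsequence thus differ from $\frac12(u_\gamma,\tilde K_\ell u_\gamma)$ by at most $C(u_\gamma,\mathcal Ru_\gamma)$.

By translation invariance, we may average Eq.~\eqref{second} over loops rooted in $B$. For this average, $u_\gamma\otimes u_\gamma$ has operator norm at most $C/\ell^3$, by Eq.~\eqref{eig}. So both $\mathcal R$ and the difference between $\tilde K$ and $\tilde K_\ell$ contribute at most $C\eta$. The loops that are not inside $B$ contribute zero as $\ell\to\infty$. Equation~\eqref{eta} completes the proof of Eq.~\eqref{main2}.

We now compare these results with the criteria of Ref.~\cite{LOAF}. As $T\to0$, $\Pi$ tends to $\rho\Pi_\infty$, and the frequency sum gives
\begin{equation*}
\Phi-\tfrac12\rho v(0)\to\frac12\int\frac{\rd^3q}{(2\pi)^3}\bigl(E_q-q^2-\rho\hat v\bigr),\qquad E_q=\sqrt{q^4+2\rho\hat vq^2}.
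\end{equation*}
This is Bogoliubov's energy, and his spectrum appears as the pole of $D$. Thus a single auxiliary field suffices to recover it, although the leading-order particle dispersion is quadratic.

For $\rho>\rho_c$, Eqs.~\eqref{theta} and~\eqref{dPhi} give $g\theta\to-s_\infty$. This is the Hugenholtz-Pines relation~\cite{HuP} at order $1/N$. It cancels the term linear in $k$ in $\varrho_k/N\rho_k$, so the cycles acquire no gap.

Both orders of Eq.~\eqref{main1} are continuously differentiable at $\rho_c$. There is also a consequence at finite $N$. If $f_N$ is linear on an interval of length $\delta$ within a fixed compact set, comparing its midpoint with its ends gives first $\delta\to0$ and then $Ng\delta^2\to0$. Any density jump is therefore $o(N^{-1/2})$ per internal state.

Following Feynman and S\"ut\H o~\cite{Fey,Sut}, we take the density in long cycles as the order parameter. Let $\Psi_M=\varrho-\sum_{k\le M}\varrho_k-N\sum_{k>M}\rho_k$, where the last term removes the finite cycles of the ideal gas. Equation~\eqref{main2} gives
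\begin{equation*}
\Psi_M=N\rho_0+\theta+\beta\sum_{k\le M}k\rho_k(g\theta+s_k)+o(1).
\end{equation*}
Average over $\rho$ as in Eq.~\eqref{theta}, use Eq.~\eqref{dPhi}, and let $M\to\infty$ after $N\to\infty$. Through order $N^0$ we obtain
\begin{equation}\label{order}
\Psi=\begin{cases}0,&\rho<\rho_c,\\ \varrho-N\rho_c+b(\rho),&\rho>\rho_c,\end{cases}
\qquad b=\beta\sum_kk\rho_k(s_k-s_\infty).
\end{equation}
The series for $b$ converges uniformly for $\rho\ge\rho_c$. Indeed, the terms with $k\le T/q^2$ give $\Pi(q,0)\ge c/q$ at small $q$. So $D(q,0)\le C\min\{q,1\}$, and Eq.~\eqref{Pik} yields $|s_k-s_\infty|\le Ck^{-1}\ln2k$. Thus $b$ is continuous up to $\rho_c$. The condensed branch extrapolates to zero at $\varrho=N\rho_c-b(\rho_c)$, that is, at
\begin{equation}\label{shift}
\frac{\Delta T_c}{T_0}=\frac{2\,b(\rho_c)}{3N\rho_c}.
\end{equation}

To evaluate this, write $b=\frac12\iq D\,\Xi$, with $\Xi=\beta\sum_kk\rho_k(\Pi_k-\Pi_\infty)$ at $\kappa=0$. We have
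\begin{equation}\label{Xi}
|\Xi|\le C\min\{q^{-4},\,q^2|\omega|^{-3}\},\qquad|\Xi(q,0)|\le Cq^{-2}.
\end{equation}
The first bound follows from Eq.~\eqref{Pik}. For the second, put $y(x)=\int_0^1e^{-xs(1-s)}\rd s$ and $j(x)=\sqrt x\,[y(x)-2/x]$, so that $\Xi(q,0)=(4\pi)^{-3/2}q^{-1}\sum_kj(k\beta q^2)$. The Mellin transform of $y$ is $\Gamma(\alpha)\Gamma(1-\alpha)^2/\Gamma(2-2\alpha)$. Its continuation to $\alpha=3/2$ equals $\int_0^\infty j$, and it vanishes. Since $|j|\le Cx^{-1/2}$ and $|j'|\le Cx^{-3/2}$, the sum is a Riemann-sum error of order $(\beta q^2)^{-1/2}$, as claimed.

The part of $b$ with $D$ replaced by $\hat v$ can be computed in position space. Let $G_\kappa(r)=\sum_k\rho_ke^{-r^2/4k\beta}$, and at $\kappa=0$ let $w(r)=\beta\sum_kk\rho_k(1-e^{-r^2/4k\beta})$. Comparing the sums with integrals gives $G_0\sim T/4\pi r$ and $w\sim Tr/8\pi$ at large $r$. Obtain $h$ from $v$ by smoothly removing the momenta below a small cutoff, so that $\int h=0$. With $\delta G=G_0-G_\kappa$, Eq.~\eqref{sumrule} gives
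\begin{equation*}
\sum_k\bigl[\rho_k|_{\kappa=0}-\rho_k\bigr]\iq\hat h\,(\Pi_k-\Pi_\infty)
=-\int\rd^3r\,h\,\bigl\{2G_0\,[\delta G(0)-\delta G]+\delta G^2\bigr\}.
\end{equation*}
As $\kappa\downarrow0$, $[\delta G(0)-\delta G]/\kappa$ increases to $w$, while $\delta G^2=\delta G(0)^2+O(\kappa^{3/2}w)$. Dividing by $\kappa$ gives $\frac12\iq\hat h\,\Xi=-\int hG_0w$. We remove the cutoff on the left by Eq.~\eqref{Xi}. On the right, $v-h$ has integral $g$ and spreads to large $r$, where $G_0w\to T^2/32\pi^2$. We conclude that
\begin{equation}\label{bformula}
b=\int\rd^3r\,v(r)\Bigl[\frac{T^2}{32\pi^2}-G_0(r)w(r)\Bigr]-\frac12\iq\frac{\hat v^2\,\Pi\,\Xi}{1+\hat v\Pi}.
\end{equation}

For point-like interactions we let $R\to0$ at fixed $g$ and fixed shape. By Eqs.~\eqref{sumrule} and~\eqref{Xi}, $\min\{1,\Pi\}|\Xi|$ is integrable. Since $w(0)=0$, dominated convergence gives
\begin{equation*}
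b=\frac{gT^2}{32\pi^2}-\frac g2\iq\frac{g\Pi}{1+g\Pi}\,\Xi ,
\end{equation*}
and the last term is $o(g)$ as $g\to0$.

For $g\to\infty$ at $\rho=\rho_c$, rescale $q^2$ and $\omega$ by $g\rho$. By Eq.~\eqref{Pik} and the Gaussian formula for $\Pi_k$, $\Pi$ may be replaced by $\rho\Pi_\infty$, and $\Xi$ by $\rho q^2\partial_\Delta^2[2\Delta/(\Delta^2+\omega^2)]$ at $\Delta=q^2$. Equation~\eqref{Xi} dominates the integrand for $q^2\le A^2g\rho$ and shows that $\omega=0$ contributes only $O(g)$. With Eq.~\eqref{sumrule}, it bounds the remaining momenta by $Cg^{3/2}/A$. The frequency integral and the substitution $q=\sqrt{2g\rho}\sinh\vartheta$ give
\begin{equation*}
b\sim-2(g\rho)^2\int\frac{\rd^3q}{(2\pi)^3}\frac{q^4}{E_q(E_q+q^2)^3}=-\frac{\sqrt2}{15\pi^2}(g\rho)^{3/2}.
\end{equation*}
With $g=8\pi Na$, Eq.~\eqref{shift} therefore has the limits
\begin{equation}
\frac{\Delta T_c}{T_0}\sim\frac{8\pi\,\rho^{1/3}a}{3\,\zeta(3/2)^{4/3}}\approx2.33\,\rho^{1/3}a\quad(N\rho^{1/3}a\to0),\qquad
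\frac{\Delta T_c}{T_0}\sim-\frac{64}{45}\sqrt{\frac{N\rho a^3}\pi}\quad(N\rho^{1/3}a\to\infty).
\end{equation}
These coefficients were found formally in Refs.~\cite{BBZ} and~\cite{HP}, respectively. The first agrees with LOAF. The second shows that the controlled coefficient changes sign, whereas the LOAF shift saturates at a positive value.

Our results have three limitations. They are asymptotic in $N$, with no rate, and do not determine the single-component gas. The range $R$ is sent to zero only after $N\to\infty$, so they do not describe a Feshbach resonance. Finally, Eq.~\eqref{shift} is the extrapolated zero of the expansion~\eqref{order}. We have not proved that off-diagonal long-range order sets in there at finite $N$, which would require control of cycles whose length grows with $N$.

To summarize, we have proved the auxiliary-field expansion of the $N$-component Bose gas through one loop, in infinite volume, at every coupling and across the transition. At this order, i)~the free energy reduces to Bogoliubov's as $T\to0$, ii)~the condensed phase obeys the Hugenholtz-Pines relation, iii)~the free energy is continuously differentiable at the transition, and iv)~the long-cycle order parameter gives a shift of $T_c$ that is positive at weak coupling and negative at strong coupling.

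\end{document}
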